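\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}

\title{{\bf Deterministic Submodular Maximization Beyond One Half}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchbinder and Feldman gave a deterministic $1/2$-approximation algorithm for maximizing a non-negative submodular function on $n$ elements, using $O(n^2)$ value queries. No larger constant can be achieved with subexponentially many queries. This leaves open how far above $1/2$ a deterministic algorithm can go, and which parameter of the instance governs the cost of going there.

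We show that the governing parameter is the size $k$ of an optimal solution, and we determine the cost of every ratio. For $\alpha\in[1/2,1]$, let $\mu=\min\{1/(4\alpha(1-\alpha)),\,en/k\}$. We give a deterministic $\alpha$-approximation algorithm making $\mu^{O(k)}\cdot O(k^4n)$ queries, and show that even a randomized algorithm needs $\mu^{\Omega(k)}/O(n)$ queries. In particular, the best ratio achievable in deterministic polynomial time is $1/2+\Theta(\sqrt{\log n/n})$ in general, and $1/2+\Theta(\sqrt{\log n/k})$ when $k\ge\log n$. The main idea is to bias the derandomized double greedy algorithm towards each word of a covering code, while shifting the code online so that the biases cost almost nothing.
\end{abstract}

\section{Introduction}

A tight approximation ratio is usually tight only up to lower order terms, and only in the worst case over all instances of a given size. Two questions therefore remain after it is found: what does it cost to exceed the ratio, and on which instances is this cost really incurred? We answer these questions for deterministic unconstrained submodular maximization.

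A function $f\colon 2^\cN\to\mathbb{R}$ is submodular if $f(A\cup\{u\})-f(A)\ge f(B\cup\{u\})-f(B)$ whenever $A\subseteq B\subseteq\cN$ and $u\notin B$. Cut functions of graphs and digraphs, coverage functions and matroid rank functions are standard examples. In unconstrained submodular maximization we are given a non-negative submodular function $f$ through a value oracle, which returns $f(S)$ on a query $S$. The goal is to find a set of large value. We write $n=|\cN|$.

The randomized double greedy algorithm of Buchbinder et al.~\cite{BFNS15} is a $1/2$-approximation for this problem. Buchbinder and Feldman~\cite{BF18} derandomized it, obtaining the same ratio with $O(n^2)$ queries. On the other side, Feige et al.~\cite{FMV11} proved that a ratio of $1/2+\eps$ requires $e^{\Omega(\eps^2n)}$ queries. This bound leaves room for an efficient algorithm with ratio $1/2+\Omega(\sqrt{\log n/n})$. Moreover, its hard instances have optimal solutions of size about $n/2$, so it leaves much more room when the optimal solution is small.

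\subsection{Our results}

We show that a deterministic algorithm can use all of this room, up to constant factors. Our algorithms compete with every set $O$ of size at most $k$, while their output may have any size. Taking $k=n$ gives an ordinary approximation guarantee for all instances.

\begin{theorem}\label{thm:advantage}
Let $f$ be a non-negative submodular function, let $1\le t\le k\le n$ and $q\ge1$ be integers, and let $\kappa=\min\{\sqrt{t/k},\ t\sqrt q/k\}$. There is a {\bf deterministic} algorithm that makes $O(2^tq^2n\cdot\min\{n,k^2\})$ value queries and returns a set $S$ such that
\[
 f(S)\ge\left(\tfrac12+2^{-15}\kappa\right)\cdot f(O)\qquad\text{for every $O\subseteq\cN$ with $|O|\le k$.}
\]
\end{theorem}

For $t=q=1$ the ratio is $1/2+\Omega(1/k)$, and the number of queries is $O(n\cdot\min\{n,k^2\})$. Thus the ratio is always above that of~\cite{BF18}, the query bound is never worse, and it is linear in $n$ for fixed $k$. For $q=k$ the ratio is $1/2+\Omega(\sqrt{t/k})$, so each factor of $2$ in the number of queries increases $t$ by one. With $k=q=n$ and $t=\lceil\log_2n\rceil$ we get a deterministic polynomial time algorithm whose ratio on every instance is
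\[
 \tfrac12+\Omega\big(\sqrt{\log n/n}\big)\enspace.
\]

Our second result places this in a trade-off that covers every ratio from $1/2$ to $1$ and every size of the optimal solution. When $\alpha=1$, the first term in the definition of $\mu$ is read as $\infty$.

\begin{theorem}\label{thm:tradeoff}
There are absolute constants $c,C>0$ for which the following holds. Let $1\le k\le n$, let $\alpha\in[1/2,1]$, and let
\[
 \mu=\min\left\{\frac1{4\alpha(1-\alpha)},\ \frac{en}k\right\}\enspace.
\]
\begin{enumerate}
\item There is a {\bf deterministic} algorithm that, given a non-negative submodular function $f$, makes $O(\mu^{Ck}k^4n)$ value queries and returns a set $S$ with $f(S)\ge\alpha f(O)$ for every $O$ of size at most $k$.\label{it:upper}
\item Suppose that a {\bf randomized} algorithm makes at most $Q$ value queries, and has expected ratio at least $\alpha$ on every non-negative submodular function with a maximizer of size at most $k$. Then $Q+1\ge\mu^{ck}/(4n)$.\label{it:lower}
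\end{enumerate}
\end{theorem}

For $\alpha=1/2+\eps$ with $\eps\le1/4$, the quantity $\mu^k$ is $e^{\Theta(\eps^2k)}$. For $\alpha=1-\delta$ with $k/n\le\delta\le1/4$, it is $(1/\delta)^{\Theta(k)}$. Hence, the best ratio achievable with polynomially many queries is $1/2+\Theta(\sqrt{\log n/k})$ for $k\ge\log n$, and every constant ratio below $1$ is achievable for $k=O(\log n)$. In both regimes, randomization can improve only the hidden constants.

Our algorithms run in time polynomial in $n$ and in their query bounds, where an arithmetic operation on oracle values counts as one step. The polynomial time results do not require $k$ to be known, since one can try every value of $k$ within the query budget. We have not optimized the constants.

\subsection{Previous Results}

Feige et al.~\cite{FMV11} gave the first constant factor algorithms for the problem, including a deterministic $(1/3-\eps)$-approximation, along with the lower bound mentioned above. Buchbinder et al.~\cite{BFNS15} gave a deterministic $1/3$-approximation and a randomized $1/2$-approximation, both using $O(n)$ queries. The deterministic ratio was raised to $2/5-\eps$ by Dobzinski and Mor~\cite{DM15}, and to $1/2$ by Buchbinder and Feldman~\cite{BF18}. We know of no published deterministic guarantee above $1/2$. Recent work studies ratios below $1/2$ under restricted access to the oracle, such as no adaptivity~\cite{AUV26} or few rounds of queries~\cite{EN26}.

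The work closest to ours is~\cite{BF18}. From it we take the idea of storing a distribution over states explicitly and keeping it small by linear algebra. Its conclusions also suggest not splitting states of low probability, and we use a variant of this suggestion. The potential function in our analysis is that of~\cite{BFNS15}. The quadratic slack in the double greedy inequality, which we also need, was exploited for parallel algorithms in~\cite{LLV20,EN26}.

Lower order gains over a natural threshold were studied for constraint satisfaction by H{\aa}stad and Venkatesh~\cite{HV04}. Cohen-Addad et al.~\cite{CDGLP24} showed that a guess weakly correlated with the optimum improves the approximation of Max-Cut. Explicit covering codes of polynomial size and radius $n/2-\Omega(\sqrt{n\log n})$ are due to Rabani and Shpilka~\cite{RS10}. We use a simple code of this type, based on $4$-wise independence~\cite{ABI86} and the fourth moment method~\cite{B97}. The rule by which we shift the code is a form of Spencer's balancing strategy~\cite{S77}.

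Rubinstein and Zhao~\cite{RZ22} used $2^{\tilde O(k)}n$ queries to obtain a ratio of $0.539$ for the harder problem in which the output must also have size at most $k$. Our algorithm for ratios close to $1$ uses disjoint greedy solutions, a technique from~\cite{GRST10,FHK17}. Our lower bounds use the instance of~\cite{FMV11}, and a second instance that hides a small set in the manner of Nemhauser and Wolsey~\cite{NW78}.

\section{Additional Notation}

We write $S+u$ for $S\cup\{u\}$, and $f(u\mid S)$ for $f(S+u)-f(S)$. We use $OPT$ to denote a maximizer of $f$. Once the elements have been ordered as $u_1,\dots,u_n$, we let $\cN_i=\{u_1,\dots,u_i\}$ and $L_i=\cN\setminus\cN_i$. A \emph{state} after step $i$ is a set $X\subseteq\cN_i$, consisting of the elements accepted so far. As in~\cite{BF18}, a distribution over states is stored as a multiset of tuples $(p,X)$, where $p>0$ is a probability.

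For a state $X\subseteq\cN_{i-1}$, define
\[
 a_i(X)=f(u_i\mid X)\qquad\text{and}\qquad b_i(X)=-f(u_i\mid X\cup L_i)\enspace.
\]
We write just $a$ and $b$ when $i$ and $X$ are clear. By submodularity, $a+b\ge0$. The state is \emph{contested} if $|a-b|<(a+b)/2$. Equivalently, both $a$ and $b$ lie strictly between $(a+b)/4$ and $3(a+b)/4$. We also define
\[
 \rho_i(X)=\begin{cases}\frac{a-b}{a+b}&\text{if $X$ is contested,}\\ 0&\text{otherwise,}\end{cases}
\]
and two affine functions of $z\in[0,1]$,
\[
 g^{+}_{i,X}(z)=za+(1-z)(b-2a)\qquad\text{and}\qquad g^{-}_{i,X}(z)=z(a-2b)+(1-z)b\enspace.
\]
Finally, the \emph{weight} of $u_i$ is
\[
 w_i=\max\{0,\ f(u_i\mid\cN_{i-1})-f(u_i\mid L_i)\}\enspace,
\]
and $W=\sum_{i=1}^nw_i$. The weights depend only on $f$ and on the order, and can be computed with $O(n)$ queries.

\section{Ratios Close to One Half}\label{sec:half}

In this section we prove Theorem~\ref{thm:advantage}. Fix a set $O$ with $|O|\le k$, and let $\sigma_i=+1$ if $u_i\in O$ and $\sigma_i=-1$ otherwise. The algorithm does not depend on $O$.

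The plan is as follows. If double greedy is biased by $\beta_i$ when it handles $u_i$, then its guarantee improves by $\sigma_i\beta_i$, at a price that the algorithm can observe. A covering code supplies a short list of bias vectors, one of which is correlated with $\sigma$. For a fixed list, however, the price may wipe out this weak correlation. We use the fact that flipping any coordinates of a covering code yields another covering code. The algorithm chooses the flips one coordinate at a time, after seeing the prices, so that no codeword pays much.

\subsection{Biased Runs}

Algorithm~\ref{alg:step} performs one biased step. It uses a threshold $\theta>0$, which is fixed later. A \emph{run} starts from $\cD_0=\{(1,\varnothing)\}$ and sets $\cD_i=\textsf{Step}(\cD_{i-1},i,\beta_i)$ for $i=1,\dots,n$. Each bias $\beta_i$ must obey $|\beta_i|\le w_i/4$, and may depend on anything computed before it is used.

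\begin{algorithm}[ht]
\caption{\textsf{Step}$(\cD,i,\beta)$}\label{alg:step}
Give every tuple $(p,X)$ of $\cD$ a value $z$. If $X$ is contested, then $z=(a+\beta)/(a+b)$. Otherwise, $z=1$ if $a\ge b$, and $z=0$ if $a<b$.\label{ln:init}\\
\While{three tuples have $z\in(0,1)$\label{ln:sparse}}
{Change their $z$ values within $[0,1]$, keeping both $\sum p\cdot g^+_{i,X}(z)$ and $\sum p\cdot g^-_{i,X}(z)$ fixed, so that one of them becomes $0$ or $1$.}
For every tuple with $z\in(0,1)$ and $p(a+b)\le\theta$, replace $z$ by a value in $\{0,1\}$ that maximizes $g^-_{i,X}$.\label{ln:round}\\
\Return{the multiset of all tuples $(pz,X+u_i)$ and $(p(1-z),X)$ of positive probability.}
\end{algorithm}

We first check that runs are well defined and cheap.

\begin{observation}\label{obs:basic}
The following holds for every run.
\begin{enumerate}
\item For every $i$ and every $X\subseteq\cN_{i-1}$, $a_i(X)+b_i(X)\ge w_i$.\label{it:weight}
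\item If $A=\cN_j$ for some $j$, then $f(\varnothing)+f(\cN)+W\ge f(A)$.\label{it:total}
\item Every $\cD_i$ is a distribution.\label{it:valid}
\item Every $\cD_i$ has at most $1+\min\{2n,\ 8f(OPT)/\theta\}$ tuples.\label{it:size}
\end{enumerate}
\end{observation}

\begin{proof}
By submodularity, $a_i(X)\ge f(u_i\mid\cN_{i-1})$ and $b_i(X)\ge-f(u_i\mid L_i)$. Together with $a+b\ge0$, this proves item~\ref{it:weight}. Item~\ref{it:total} follows from
\[
 W\ge\sum_{i=1}^j\big[f(u_i\mid\cN_{i-1})-f(u_i\mid L_i)\big]=f(A)-f(\varnothing)-f(\cN)+f(\cN\setminus A)
\]
and the non-negativity of $f$.

By item~\ref{it:weight}, $|\beta_i|\le(a+b)/4$. Hence, Line~\ref{ln:init} gives every contested tuple a value $z\in(0,1)$. Each iteration of the loop imposes two homogeneous linear equations on three changes. There is a non-zero solution, and we can move along it until some value reaches $0$ or $1$. The last line divides the probability of each tuple between its successors, which proves item~\ref{it:valid}.

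The number of tuples grows only when a tuple is \emph{split}, that is, when it reaches the last line with $z\in(0,1)$. There are at most two splits in a step, and a split tuple is contested and has $p(a+b)>\theta$. Now consider $\bE_{X\sim\cD_i}[f(X)+f(X\cup L_i)]$, which always lies in $[0,2f(OPT)]$. In step $i$, a tuple changes this quantity by $p(za+(1-z)b)$. This is $p\max\{a,b\}\ge0$ for an uncontested tuple, and at least $p(a+b)/4$ for a contested one. Each split therefore adds more than $\theta/4$, and item~\ref{it:size} follows.
\end{proof}

For a given run, let $\rho_i=\bE_{X\sim\cD_{i-1}}[\rho_i(X)]$. It is important that $\rho_i$ can be computed before $\beta_i$ is chosen. The \emph{surplus} of the run is
\[
 \Gamma=\sum_{i=1}^n\left(\sigma_i\beta_i+2\beta_i\rho_i+w_i\rho_i^2\right)\enspace.
\]
The next lemma reduces our task to finding a run with a large surplus.

\begin{lemma}\label{lem:run}
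For every run,
\[
 4\cdot\bE_{X\sim\cD_n}[f(X)]\ge2f(O)+f(\varnothing)+f(\cN)+\Gamma-4k\theta\enspace.
\]
\end{lemma}

\begin{proof}
For $X\subseteq\cN_i$, let
\[
 \Phi_i(X)=f(X)+f(X\cup L_i)+2f(X\cup(O\cap L_i))\enspace.
\]
Then $\Phi_0(\varnothing)=f(\varnothing)+f(\cN)+2f(O)$ and $\Phi_n(X)=4f(X)$.

Consider a state $X\subseteq\cN_{i-1}$. By submodularity, $f(u_i\mid X\cup(O\cap L_i))\in[-b,a]$. If $u_i\in O$, then accepting $u_i$ increases $\Phi$ by $a$, and rejecting it increases $\Phi$ by at least $b-2a$. If $u_i\notin O$, then accepting increases $\Phi$ by at least $a-2b$, and rejecting increases it by $b$. Consequently,
\begin{equation}\label{eq:increase}
 \bE_{\cD_i}[\Phi_i]-\bE_{\cD_{i-1}}[\Phi_{i-1}]\ge\sum_{(p,X)\in\cD_{i-1}}p\cdot g^{\sigma_i}_{i,X}(z)\enspace,
\end{equation}
where the values $z$ are those used in the last line of Algorithm~\ref{alg:step}.

We claim that the values assigned by Line~\ref{ln:init} obey
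\begin{equation}\label{eq:state}
 g^{\pm}_{i,X}(z)\ge\pm\beta_i+2\beta_i\rho_i(X)+w_i\rho_i(X)^2\enspace.
\end{equation}
Let $s=a+b$ and $d=a-b$. If $X$ is contested, then substituting $z=(a+\beta_i)/s$ gives
\[
 g^+_{i,X}(z)=\frac{d^2+\beta_i(s+2d)}s\qquad\text{and}\qquad g^-_{i,X}(z)=\frac{d^2+\beta_i(2d-s)}s\enspace.
\]
Since $\rho_i(X)=d/s$ and $s\ge w_i$, this implies~\eqref{eq:state}. If $X$ is uncontested and $a\ge b$, then $d\ge s/2$ and $z=1$. Hence, $g^+_{i,X}(z)=(s+d)/2\ge3s/4$ and $g^-_{i,X}(z)=(3d-s)/2\ge s/4$. Both values are at least $|\beta_i|$, and $\rho_i(X)=0$, so~\eqref{eq:state} holds again. The case $a<b$ is symmetric.

The loop does not change the right hand side of~\eqref{eq:increase}. Line~\ref{ln:round} does not decrease it when $\sigma_i=-1$. When $\sigma_i=+1$, this line affects at most two tuples, all contested. For such a tuple the slope $3a-b$ of $g^+_{i,X}$ lies in $[0,2(a+b)]$, so the loss is at most $2p(a+b)\le2\theta$.

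Averaging~\eqref{eq:state} and using $\bE[\rho_i(X)^2]\ge\rho_i^2$, we conclude that the right hand side of~\eqref{eq:increase} is at least $\sigma_i\beta_i+2\beta_i\rho_i+w_i\rho_i^2$, minus $4\theta$ if $u_i\in O$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{Choosing the Biases}

We need the following covering code. Codes of this kind are known~\cite{RS10}, and Appendix~\ref{app:omitted} gives a short proof of the exact statement.

\begin{lemma}\label{lem:code}
For all integers $t,m\ge1$, one can construct a set $\cC\subseteq\{\pm1\}^{tm}$ of size at most $2^t\cdot4m^2$, in time polynomial in this bound, such that every $\tau\in\{\pm1\}^{tm}$ has $\max_{y\in\cC}\langle y,\tau\rangle\ge t\sqrt{m/3}$.
\end{lemma}

Let $w_{(1)}\ge\dots\ge w_{(n)}$ be the sorted weights, and let $T_j$ be the set of indices of the first $j$ of them. Our algorithm is Algorithm~\ref{alg:main}. In the runs indexed by codewords, $\rho_i^y$ denotes the value $\rho_i$ of the run of $y$, and
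\[
 K_i^y=\sum_{j\in G,\ j\le i}\left((\rho_j^y)^2+\tfrac18\,r_jy_j\rho_j^y\right)\enspace,\qquad \Psi_i=\sum_{y\in\cC}\exp(-128K_i^y)\enspace.
\]
The factor $1+1/(10n)$ in Line~\ref{ln:sign} is there only so that the exponentials need not be evaluated exactly.

\begin{algorithm}[ht]
\caption{\textsf{Deterministic Beyond Half}$(f,k,t,q)$}\label{alg:main}
Find a set $A$ with $f(A)\ge f(OPT)/3$ using the deterministic algorithm of~\cite{BFNS15}, which makes $O(n)$ queries. If $f(A)=0$, return $A$.\\
Order $\cN$ so that the elements of $A$ come first, compute the weights, and set $\theta=\kappa f(A)/(2^{13}k)$.\\
Perform a run with $\beta_i=-w_i/4$ for every $i$.\label{ln:reject}\\
For every $y\in\{\pm1\}^{T_t}$, perform a run with $\beta_i=y_iw_i/4$ for $i\in T_t$, and $\beta_i=0$ otherwise.\label{ln:top}\\
Choose an integer $1\le m\le\min\{q,n/t\}$ maximizing $\sqrt m\cdot w_{(tm)}$. Let $G=T_{tm}$ and $v=w_{(tm)}$.\\
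Let $\cC\subseteq\{\pm1\}^G$ be the code of Lemma~\ref{lem:code}, and start one run for every $y\in\cC$.\label{ln:code}\\
\For{$i=1$ \KwTo $n$}
{
 \eIf{$i\in G$}
 {Compute $\rho_i^y$ for all $y\in\cC$, and choose $r_i\in\{\pm1\}$ such that $\Psi_i\le(1+\frac1{10n})\Psi_{i-1}$.\label{ln:sign}\\
  Advance the run of every $y\in\cC$ with the bias $\beta_i=r_iy_iv/16$.}
 {Advance the run of every $y\in\cC$ with the bias $\beta_i=0$.}
}
\Return{the best set appearing in the final distribution of any run.}
\end{algorithm}

All the biases are legal, since $v\le w_i$ for $i\in G$. We now lower bound the surplus of the three kinds of runs. Let $w(O)=\sum_{u_i\in O}w_i$ and $H=\sum_{j=1}^tw_{(j)}$.

\begin{lemma}\label{lem:fixed}
If $w(O)\le W/4$, then the run of Line~\ref{ln:reject} has surplus at least $W/16$. In any case, some run of Line~\ref{ln:top} has surplus at least $3H/16$.
\end{lemma}

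\begin{proof}
If $\beta_i=\pm w_i/4$, then $2\beta_i\rho_i+w_i\rho_i^2\ge-w_i/16$. If $\beta_i=0$, this expression is non-negative. Thus, the run of Line~\ref{ln:reject} has surplus at least $(W-2w(O))/4-W/16$. The run of Line~\ref{ln:top} in which $y$ agrees with $\sigma$ on $T_t$ has surplus at least $H/4-H/16$.
\end{proof}

\begin{lemma}\label{lem:shift}
A suitable sign $r_i$ always exists in Line~\ref{ln:sign}, and the run of some codeword has surplus at least $vt\sqrt m/64$.
\end{lemma}

\begin{proof}
The values $\rho_i^y$ do not depend on $r_i$. Averaged over the two choices of $r_i$, the term of $y$ in $\Psi_i$ equals its term in $\Psi_{i-1}$ times
\[
 \exp\big(-128(\rho_i^y)^2\big)\cdot\cosh(16\rho_i^y)\le1\enspace,
\]
where we used $\cosh x\le e^{x^2/2}$. Hence, one of the two signs gives $\Psi_i\le\Psi_{i-1}$.

As $\Psi_0=|\cC|$, we get $\Psi_n\le e^{1/10}|\cC|$. The inequality $\ln x\le(4/e)x^{1/4}$ gives $\ln|\cC|\le t\ln(8m^2)\le2.5\,t\sqrt m$. Therefore, \emph{every} $y\in\cC$ satisfies
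\[
 K_n^y\ge-\frac{\ln|\cC|+1/10}{128}\ge-\frac{2.6\,t\sqrt m}{128}\enspace.
\]

Now apply Lemma~\ref{lem:code} to the vector $\tau=(r_i\sigma_i)_{i\in G}$. The lemma holds for all sign vectors, so it does not matter that $r$ was chosen adaptively. We obtain a codeword $y$ with $\sum_{i\in G}y_ir_i\sigma_i\ge t\sqrt{m/3}$. Since $w_i\ge v$ on $G$, and the indices outside $G$ contribute non-negative terms, the surplus of its run is at least
\[
 \frac v{16}\sum_{i\in G}y_ir_i\sigma_i+vK_n^y\ge vt\sqrt m\left(\frac1{16\sqrt3}-\frac{2.6}{128}\right)\ge\frac{vt\sqrt m}{64}\enspace.\qedhere
\]
\end{proof}

The size of $O$ enters through the next lemma. Either $O$ carries little weight, and then it pays to lean towards rejection, or much of the weight sits on $k$ elements.

\begin{lemma}\label{lem:surplus}
Some run of Algorithm~\ref{alg:main} has surplus at least $\kappa W/2^{10}$.
\end{lemma}

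\begin{proof}
Note that $\kappa\le1$. By Lemma~\ref{lem:fixed}, we may assume $w(O)>W/4$. Let $M=\max\{H,\,vt\sqrt m\}$. By Lemmas~\ref{lem:fixed} and~\ref{lem:shift}, some run has surplus at least $M/64$.

The choice of $m$ gives $t\cdot w_{(tj)}\le M/\sqrt j$ for every $j\le\min\{q,n/t\}$. For $q<j\le n/t$, it gives $t\cdot w_{(tj)}\le t\cdot w_{(tq)}\le M/\sqrt q$. Divide the $k$ largest weights into consecutive groups of $t$, the last of which may be smaller. The first group sums to $H$, and group $j+1$ sums to at most $t\cdot w_{(tj)}$. Hence,
\[
 \frac W4<w(O)\le H+\sum_{1\le j<k/t}t\cdot w_{(tj)}\le M\left(1+2\sqrt{\frac kt}+\frac k{t\sqrt q}\right)\le\frac{4M}\kappa\enspace.
\]
Thus, $M/64\ge\kappa W/2^{10}$.
\end{proof}

Putting the pieces together yields Theorem~\ref{thm:advantage}.

\begin{theorem}
Algorithm~\ref{alg:main} makes $O(2^tq^2n\cdot\min\{n,k^2\})$ value queries, and its output $S$ obeys $f(S)\ge(1/2+2^{-15}\kappa)f(O)$.
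\end{theorem}

\begin{proof}
If $f(A)=0$, then $f$ is identically zero. Otherwise, apply Lemma~\ref{lem:run} to the run given by Lemma~\ref{lem:surplus}. By item~\ref{it:total} of Observation~\ref{obs:basic} and the choice of $\theta$,
\begin{align*}
 4f(S)&\ge2f(O)+\frac\kappa{2^{10}}\big(f(\varnothing)+f(\cN)+W\big)-\frac{\kappa f(A)}{2^{11}}\\
 &\ge2f(O)+\frac{\kappa f(A)}{2^{11}}\ge\left(2+\frac\kappa{3\cdot2^{11}}\right)f(O)\enspace.
\end{align*}
This gives the claimed ratio.

The algorithm performs $O(2^tq^2)$ runs. Since $\kappa\ge1/k$ and $f(A)\ge f(OPT)/3$, we have $f(OPT)/\theta=O(k^2)$. By item~\ref{it:size} of Observation~\ref{obs:basic}, every distribution has $O(\min\{n,k^2\})$ tuples. Each tuple requires $O(1)$ queries in each of the $n$ steps.
\end{proof}

\section{Ratios Close to One}\label{sec:one}

Theorem~\ref{thm:advantage} cannot give an advantage larger than a fixed constant. For $k=n$, larger ratios can be handled by exhaustive search, but for small $k$ this is too expensive. In this section we obtain a ratio of $1-\delta$, for any $\delta\in(0,1/2]$, at a cost that is exponential only in $k$.

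Let $h=\lceil3/\delta\rceil$. We execute $\textsf{Explore}(\varnothing,1)$, given as Algorithm~\ref{alg:explore}, and output the best recorded set.

\begin{algorithm}[ht]
\caption{\textsf{Explore}$(P,j)$}\label{alg:explore}
\For{$i=1$ \KwTo $h$}
{
 $S_i\gets\varnothing$.\\
 \While{$|S_i|<hk$ and some $u\notin P\cup S_1\cup\dots\cup S_i$ has $f(u\mid P\cup S_i)>0$}
 {Add to $S_i$ such an element maximizing $f(u\mid P\cup S_i)$.}
 Record the set $P\cup S_i$.
}
\If{$j<h$}
{\lFor{every $D\subseteq S_1\cup\dots\cup S_h$ with $|P\cup D|\le k$}{\textsf{Explore}$(P\cup D,j+1)$}}
\end{algorithm}

A single call competes with the part of $O$ that its greedy solutions do not touch.

\begin{lemma}\label{lem:greedy}
Let $|O|\le k$, consider a call with $P\subseteq O$, and let $D=O\cap(S_1\cup\dots\cup S_h)$. This call records a set of value at least $(1-1/h)^2f(O\setminus D)$.
\end{lemma}

\begin{proof}
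Let $O'=O\setminus D$, and note that $P\subseteq O'$. Every $u\in O'\setminus P$ is available throughout the construction of each $S_i$. If this construction ends with $|S_i|<hk$, then $f(u\mid P\cup S_i)\le0$. Otherwise, by the greedy choice and submodularity, $f(u\mid P\cup S_i)$ is at most each of the $hk$ gains made during the construction. These gains sum to at most $f(P\cup S_i)$. In both cases $f(u\mid P\cup S_i)\le f(P\cup S_i)/(hk)$, and so
\[
 f(O'\cup S_i)\le(1+1/h)f(P\cup S_i)\enspace.
\]
The sets $S_i$ are disjoint. Thus, by submodularity and non-negativity,
\[
 \sum_{i=1}^h\big[f(O'\cup S_i)-f(O')\big]\ge f(O'\cup S_1\cup\dots\cup S_h)-f(O')\ge-f(O')\enspace.
\]
Some $i$ therefore has $f(O'\cup S_i)\ge(1-1/h)f(O')$. The lemma follows since $1/(1+1/h)\ge1-1/h$.
\end{proof}

\begin{theorem}\label{thm:one}
The above algorithm makes $(1/\delta)^{O(k)}\cdot n$ value queries, and its output has value at least $(1-\delta)f(O)$ for every set $O$ with $|O|\le k$.
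\end{theorem}

\begin{proof}
Follow the branch of the recursion that always chooses $D=O\cap(S_1\cup\dots\cup S_h)$, and let $D_j$ be this set in the call of depth $j$. Along the branch, $P=D_1\cup\dots\cup D_{j-1}\subseteq O$, and so the sets $D_1,\dots,D_h$ are disjoint. By submodularity,
\[
 \sum_{j=1}^h\big[f(O)-f(O\setminus D_j)\big]\le f(O)-f\big(O\setminus(D_1\cup\dots\cup D_h)\big)\le f(O)\enspace.
\]
Hence, some $j$ has $f(O\setminus D_j)\ge(1-1/h)f(O)$. By Lemma~\ref{lem:greedy}, the call of depth $j$ records a set of value at least $(1-1/h)^3f(O)\ge(1-\delta)f(O)$.

Each call lists at most $h^2k$ elements in its sets $S_i$, and makes $O(h^2kn)$ queries. A call is determined by its depth together with at most $k$ chosen positions among the at most $h^3k$ positions in the lists of its ancestors. There are thus at most $h(eh^3)^k$ calls. As $h\le4/\delta$ and $\delta\le1/2$, the query bound follows.
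\end{proof}

\begin{proof}[Proof of item~\ref{it:upper} of Theorem~\ref{thm:tradeoff}]
If $\mu=en/k$, we query all sets of size at most $k$, of which there are at most $(en/k)^k$. Otherwise, write $\alpha=1/2+\eps$, so that $\mu=1/(1-4\eps^2)\ge e^{4\eps^2}$.

If $\eps\le2^{-15}$, apply Theorem~\ref{thm:advantage} with $q=k$ and $t=\max\{1,\lceil2^{30}\eps^2k\rceil\}\le k$. Then $\kappa=\sqrt{t/k}\ge2^{15}\eps$, and the number of queries is $O(2^tk^4n)=O(\mu^{Ck}k^4n)$ for a large enough $C$.

If $\eps>2^{-15}$, apply Theorem~\ref{thm:one} with $\delta=1-\alpha$. Here $\mu\ge1+2^{-28}$, and so $1/\delta\le4\mu\le\mu^{O(1)}$.
\end{proof}

\section{Tight Examples}\label{sec:lower}

In this section we prove item~\ref{it:lower} of Theorem~\ref{thm:tradeoff}. Both of our examples use the following standard argument.

\begin{observation}\label{obs:hide}
Let $f_0$ be a fixed function, and let $f$ be a random non-negative submodular function that always has a maximizer of size at most $k$. Suppose that $\max f>0$ and $\max f_0\le\gamma\cdot\max f$ always hold, and that $\Pr[f(S)\ne f_0(S)]\le\pi$ for every fixed set $S$. Then an algorithm as in item~\ref{it:lower} of Theorem~\ref{thm:tradeoff} must have $\alpha\le\gamma+(Q+1)\pi$.
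\end{observation}

\begin{proof}
Fix the random bits of the algorithm, and consider its queries and its output when the answers are given by $f_0$. These are at most $Q+1$ fixed sets. With probability at least $1-(Q+1)\pi$, the function $f$ agrees with $f_0$ on all of them. In that event the algorithm has the same output on $f$, and its ratio is at most $\gamma$. Otherwise, its ratio is at most $1$.
\end{proof}

The first example is that of Feige et al.~\cite{FMV11}, placed on $k$ of the elements. Since we need it for non-constant $\eps$, a proof appears in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:fmv}
If $\alpha=1/2+\eps$, then $Q+1\ge e^{\eps^2k/32}/(4n)$.
\end{lemma}

The second example handles ratios close to $1$.

\begin{lemma}\label{lem:needle}
If $k\ge2$ and $\mu\ge2^{12}$, then $Q+1\ge\mu^{k/6}/(2n)$.
\end{lemma}

\begin{proof}
Let $j=\lfloor k/2\rfloor$ and $m=\lfloor j\mu/2\rfloor$. Then $9j\le m\le n$, where the second inequality uses $\mu\le en/k$. Fix a set $B$ of $m$ elements, and let $O$ be a uniformly random subset of $B$ of size $2j$. Let $\lambda=9j^2/m\le j$ and $x_+=\max\{x,0\}$. For a set $S$, write $s=|S\cap B|$ and $o=|S\cap O|$, and define
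\begin{gather*}
 f_0(S)=9j^2-(3j-s)_+^2-\lambda s\enspace,\\
 f(S)=9j^2-R(S)_+-\lambda s\enspace,\qquad\text{where}\quad R(S)=(3j-s)_+^2-(o-j)_+^2\enspace.
\end{gather*}

We have $f\ge f_0\ge0$. Indeed, $f_0(S)=s(6j-s-\lambda)$ for $s\le3j$, and $f_0(S)=9j^2-\lambda s$ for $3j\le s\le m$. To prove submodularity, we show for distinct $u,u'\in B\setminus S$ that
\begin{equation}\label{eq:super}
 R(S)_++R(S+u+u')_+\ge R(S+u)_++R(S+u')_+\enspace.
\end{equation}
If $s+1\ge3j$, then the right hand side is zero. Otherwise, $s+2\le3j$. The second difference of $(3j-s)_+^2$ is then $2$, while that of $(o-j)_+^2$ is at most $2$. Hence, \eqref{eq:super} holds without the positive parts. Since $R$ is non-increasing, and $x\mapsto x_+$ is convex and non-decreasing, it also holds with them.

Next, $f(O)=9j^2-2j\lambda$, and no set with $s\ge2j$ has a larger value. Thus, $f$ has a maximizer of size at most $2j\le k$. On the other hand,
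\[
 \max f_0\le9j^2-3j\lambda+\frac{\lambda^2}4\le f(O)-\frac{3j\lambda}4\enspace.
\]
As $\max f\le9j^2$, we may take $\gamma=1-3j/(4m)$ in Observation~\ref{obs:hide}.

The functions $f$ and $f_0$ can differ on $S$ only if $s<3j$ and $o>j$. Using $m\ge j\mu/4$, the probability of this event is at most
\[
 \binom{3j}j\left(\frac{2j}m\right)^j\le\left(\frac{16j}m\right)^j\le\left(\frac{64}\mu\right)^j\le\mu^{-j/2}\enspace.
\]
Finally, $1-\alpha\le2\alpha(1-\alpha)\le1/(2\mu)\le j/(4m)$. Observation~\ref{obs:hide} now gives $(Q+1)\mu^{-j/2}\ge j/(2m)\ge1/(2n)$, and the lemma follows since $j\ge k/3$.
\end{proof}

\begin{proof}[Proof of item~\ref{it:lower} of Theorem~\ref{thm:tradeoff}]
We take $c=1/4500$. For $k=1$ the claim is trivial, as $\mu\le en$. For $k\ge2$ and $\mu\ge2^{12}$ it follows from Lemma~\ref{lem:needle}. Suppose then that $\mu<2^{12}$, and write $\alpha=1/2+\eps$. If $\eps\ge1/4$, then $\ln\mu\le12\ln2\le140\eps^2$. If $\eps<1/4$, then $\ln\mu\le-\ln(1-4\eps^2)\le6\eps^2$. In both cases $e^{\eps^2k/32}\ge\mu^{ck}$, and Lemma~\ref{lem:fmv} applies.
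\end{proof}

\section{Conclusions}

We have determined the query complexity of unconstrained submodular maximization for every ratio in $[1/2,1]$ and every size of the optimal solution, up to a constant factor in the exponent and a polynomial factor in $n$. At this level of precision, deterministic algorithms are as strong as randomized ones.

Our results do not settle either of these two factors. We do not know the sharp constant in the ratio $1/2+\Theta(\sqrt{\log n/n})$, and the constants in our upper and lower bounds are far apart. Also, for $k=n$ our algorithm uses $O(n^4)$ queries to reach the ratio $1/2+\Omega(1/\sqrt n)$, and we have no superlinear lower bound for deterministic algorithms at this ratio. Whether $O(n)$ queries suffice for a deterministic algorithm to reach even $1/2$ on all instances is left open as well.

\appendix

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
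We use the following result of~\cite{ABI86}. There is an explicit multiset $\mathcal{H}\subseteq\{\pm1\}^m$ of size at most $4m^2$ such that the coordinates of a uniformly random $x\in\mathcal{H}$ are unbiased and $4$-wise independent. Concretely, let $F$ be the field of characteristic $2$ with $m<|F|\le2m$, and let $\xi_1,\dots,\xi_m$ be distinct non-zero elements of $F$. Each pair $(\eta,\eta')\in F^2$ gives the vector with coordinates $x_j=(-1)^{\mathrm{Tr}(\eta\xi_j+\eta'\xi_j^3)}$.

Let $\cC$ consist of all concatenations $(e_1x,\dots,e_tx)$, where $x\in\mathcal{H}$ and $e_1,\dots,e_t\in\{\pm1\}$. Given $\tau$, divide it into blocks $\tau^1,\dots,\tau^t$ of length $m$, and let $Z_\ell=\langle x,\tau^\ell\rangle$ for a uniformly random $x\in\mathcal{H}$. By $4$-wise independence, $\bE[Z_\ell^2]=m$ and $\bE[Z_\ell^4]\le3m^2$. H\"older's inequality gives
\[
 \bE|Z_\ell|\ge\frac{\bE[Z_\ell^2]^{3/2}}{\bE[Z_\ell^4]^{1/2}}\ge\sqrt{m/3}\enspace.
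\]
Hence, some $x\in\mathcal{H}$ has $\sum_\ell|Z_\ell|\ge t\sqrt{m/3}$. Taking $e_\ell$ to be the sign of $Z_\ell$ gives the required codeword.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fmv}]
If $\eps^2k<1$, the claimed bound is below $1$. So assume $\eps\ge1/\sqrt k$. Fix a set $B$ of $k$ elements, and give its elements independent uniform signs $\sigma_u$. For a set $S$, write $s=|S\cap B|$ and $d=\sum_{u\in S\cap B}\sigma_u$. Let $\Delta=\eps k/4$, and define
\[
 f_0(S)=s(k-s)\qquad\text{and}\qquad f(S)=s(k-s)+(|d|-\Delta)_+^2\enspace.
\]
The function $x\mapsto(|x|-\Delta)_+^2$ has a $2$-Lipschitz derivative. Thus, for every two elements of $B$, the second difference of the last term is at most $2$, while that of $s(k-s)$ is $-2$. It follows that $f$ is submodular. It is also non-negative, and it has a maximizer contained in $B$.

The larger sign class has some size $x\ge k/2$, and its value is
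\[
 x(k-x)+(x-\Delta)^2\ge x(k-2\Delta)\ge\frac{k^2(2-\eps)}4\enspace.
\]
Since $f_0\le k^2/4$ and $1/(2-\eps)\le1/2+\eps/3$, we may take $\gamma=1/2+\eps/3$ in Observation~\ref{obs:hide}. By Hoeffding's inequality, we may take $\pi=2e^{-\Delta^2/(2k)}=2e^{-\eps^2k/32}$. The observation gives
\[
 Q+1\ge\frac\eps3\cdot e^{\eps^2k/32}\ge\frac{e^{\eps^2k/32}}{4n}\enspace.\qedhere
\]
\end{proof}

\end{document}
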